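# Uniform and Efficient Laplace-based Inference about the Break Date under a Continuous Record

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Generalized Laplace (GL) inference about the date of a structural change in a regression with stochastic volatility, sampled ever more finely over a fixed span. We derive the limit law of the GL estimator, with convergence of all moments, for break sizes ranging from zero to fixed. We then threshold the quasi-posterior at conditional critical values. The coverage of the resulting set tends to the nominal level uniformly in the date and the size of the break. Whenever the break is asymptotically detectable, the expected size of the set attains, with the exact constant, the local minimax bound for an oracle who knows the coefficients and the volatility. The GL estimator is efficient in the same sense. For weak breaks we show that the oracle bound cannot be attained. In the Gaussian model with known variances, the same set then has an exact finite-sample optimality property.

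## 1 Introduction

Casini and Perron (2021), henceforth CP, estimate the date of a structural change by integrating a transform of the least-squares criterion, in the spirit of Chernozhukov and Hong (2003). They analyze this GL estimator under the continuous record asymptotics of Casini and Perron (2018). The difficulty is already visible in the model $y_k=\beta+\delta\mathbf 1\{k>\tau\}+e_k$, $k=1,\dots,T$, with error variance $\sigma^2$. If $T\delta^2$ stays bounded, the break fraction cannot be estimated consistently. If $\delta$ shrinks more slowly, $\tau$ can be located to within order $\delta^{-2}$ observations, and if $\delta$ is fixed, to within a few. Since the user does not know which case applies, one would like 1) a theory for the estimator that covers all three, and 2) one confidence set that is valid in all three and no larger than necessary.

The main theorem of CP treats one rate for $\delta$. It assumes deterministic volatility, inflated near the break, and is stated on a changed time scale. Casini and Perron (2022) treat long-span models in which $\delta$ shrinks at a restricted range of rates. For confidence sets, Bai (1997) and Eo and Morley (2015) require a large enough break. Elliott and Müller (2007) and Kurozumi and Yamamoto (2015) invert tests designed for weak breaks. Elliott, Müller and Watson (2015) use a numerical algorithm to obtain a test of nearly maximal weighted average power in a Gaussian limit experiment. Verzelen et al. (2023) give intervals of optimal order of magnitude. Hore and Ramdas (2026a,b) give distribution-free sets under exchangeability, which attain the optimal rate when the two distributions are known. To our knowledge, no feasible set has been shown to combine uniformly exact coverage with the optimal constant in its expected size.

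We obtain the following results.

1. Theorem 3.1 gives the limit law of the GL estimator in all three cases. It allows stochastic volatility and needs no inflation of the volatility, no change of time scale and no rate condition.
2. Theorem 4.1 gives a confidence set whose coverage tends to $1-\alpha$ uniformly over all dates in the trimmed sample and all bounded $\delta$, including $\delta=0$.
3. Theorem 5.1 shows that this set and the GL estimator attain the oracle bounds as soon as $T\|\delta\|^2\to\infty$, however slowly. In the example, for shrinking breaks, the 95% set contains about $12.10\,\sigma^2/\delta^2$ dates on average, and no valid set does better in the local minimax sense.
4. Proposition 5.1 shows that the condition $T\|\delta\|^2\to\infty$ cannot be dropped. Theorem 5.2 gives a finite-sample optimality property that covers weak breaks.

Several ingredients are borrowed. Conditioning on a sufficient statistic to remove the break size is due to Worsley (1986) and Siegmund (1988), and parallels the treatment of weak instruments by Moreira (2003). The link between expected size and power is due to Pratt (1961). The oracle problems were studied by Ibragimov and Has'minskii (1981) for estimation and by Siegmund (1988) for confidence sets, and we claim no novelty for the oracle constants. Our contribution is to attain them without knowing the coefficients or the volatility, with a procedure that remains valid when the break is weak or absent.

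Section 2 describes the model and Section 3 the estimator. Section 4 constructs the confidence set, Section 5 treats efficiency and Section 6 concludes. The proofs are in the Appendix.

## 2 The Statistical Setting

We normalize the span to one, put $h=1/T$ and let $T\to\infty$. The symbol $\Rightarrow$ denotes convergence in distribution, $\preceq$ the order of symmetric matrices, and $|\mathcal C|$ the number of dates in a set $\mathcal C$. A quantity is $O(T^{-\infty})$ if it is $O(T^{-j})$ for every $j$.

### 2.1 The Model

We observe $(y_k,x_k)$, $k=1,\dots,T$, where

$$y_k=x_k'\beta+z_k'\delta\,\mathbf 1\{k>\tau\}+e_k, \tag{2.1}$$

$$x_k=a+h^{-1/2}\int_{(k-1)h}^{kh}(\mu_u\,du+b_u\,d\widetilde W_u),\qquad e_k=h^{-1/2}\int_{(k-1)h}^{kh}\sigma_u\,dW_u .$$

Here $x_k\in\mathbb R^p$, and $z_k=H'x_k\in\mathbb R^q$ is a subvector of $x_k$. With $a=0$ this is the regression of CP divided by $\sqrt h$. The constant vector $a$ allows an intercept. The parameters satisfy

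$$\beta\in\mathbb R^p,\qquad\|\delta\|\le\Delta,\qquad\tau\in\mathcal T=\{\lceil\varepsilon T\rceil,\dots,\lfloor(1-\varepsilon)T\rfloor\},$$

where $\Delta<\infty$ and $\varepsilon\in(0,1/2)$ are arbitrary. No procedure below uses $\Delta$.

**Assumption 2.1.** (i) $(W,\widetilde W)$ is a standard Wiener process for a filtration $(\mathscr F_u)$, and $\mu,b,\sigma$ are continuous and adapted. (ii) For some constant $K$, we have $\|\mu_u\|,\|b_u\|\le K$, $K^{-1}\le\sigma_u\le K$ and $\Sigma_u=aa'+b_ub_u'\succeq K^{-1}I$. (iii) Either $a=0$, or $(b,\sigma)$ is independent of $W$.

Thus arbitrary leverage is allowed when $a=0$. We call the model *exogenous* if $W$ is independent of the $\sigma$-field $\mathscr G$ generated by $(\mu,b,\sigma,\widetilde W)$. In that case, given $\mathscr G$, the $e_k$ are independent $N(0,\bar\sigma_k^2)$, where $\bar\sigma_k^2=h^{-1}\int_{(k-1)h}^{kh}\sigma_u^2du$.

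### 2.2 The Least-Squares Criterion

Observation $k$ is multiplied by a weight $w_k$.

**Assumption 2.2.** The weight $w_k$ is a function of the observations before $k$. Along every sequence of parameter values: (i) all weights lie in a fixed compact subset of $(0,\infty)$ with probability $1-O(T^{-\infty})$; (ii) for each $\eta>0$, $\max_{k\ge\eta T}|w_k-\omega_{kh}|\to0$ in probability, where either $\omega\equiv1$ or $\omega=1/\sigma$.

The choice $w_k\equiv1$ gives the criterion of CP. We call the weights *efficient* if $\omega=1/\sigma$. They can be constructed as follows.

**Lemma 2.1.** *Let $m=\lfloor\sqrt T\rfloor$, and put $w_k=1$ for $k\le3m$. For $k>3m$, regress $y$ on $x$ in each of the three consecutive blocks of length $m$ that precede $k$. Let $w_k^{-2}$ be the median of the three mean squared residuals. Under Assumption 2.1 these weights satisfy Assumption 2.2 and are efficient.*

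Let $y$, $X$ and $Z_s$ have rows $w_ky_k$, $w_kx_k'$ and $w_kz_k'\mathbf 1\{k>s\}$. Let $\Pi$ and $\Pi_s$ be the orthogonal projections on the columns of $X$ and of $(X,Z_s)$. The criterion is

$$Q(s)=\|(\Pi_s-\Pi)y\|^2,\qquad s\in\mathcal T .$$

## 3 Laplace-based Estimation

Section 3.1 defines the estimator, Section 3.2 introduces the limit objects, and Section 3.3 states the limit theorem.

### 3.1 The Estimator

The quasi-posterior is the probability distribution on $\mathcal T$ given by

$$p(s)\propto\pi(s/T)\exp\{\varphi(Q(s))\}.$$

For a loss $l$ and the scale $n$ defined below, the GL estimator $\hat\tau$ minimizes $\sum_sl((x-s)/n)\,p(s)$ over real $x$. For power and check losses, $n$ drops out.

**Assumption 3.1.** (i) $\pi$ is continuous and positive on $[\varepsilon,1-\varepsilon]$. (ii) $\varphi$ is convex and continuously differentiable on $[0,\infty)$, with $\varphi'(0)>0$ and $\gamma=2\lim_{x\to\infty}\varphi'(x)<\infty$. (iii) $l$ is convex, vanishes at zero, is positive elsewhere and grows at most polynomially.

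The leading case is $\varphi(Q)=\gamma Q/2$. Nonlinear $\varphi$ is used in Section 5.2.

### 3.2 Asymptotic Framework

We consider parameter sequences with $\tau/T\to\lambda$ in one of three regimes:

- **(i) weak:** $\sqrt T\delta\to d\in\mathbb R^q$, with $n=T$;
- **(ii) shrinking:** $\delta\to0$, $T\|\delta\|^2\to\infty$ and $\delta/\|\delta\|\to\theta$, with $n=\|\delta\|^{-2}$;
- **(iii) fixed:** $\delta\to\delta_0\ne0$, with $n=1$.

Every parameter sequence has a subsequence of one of these types.

For regime (i), put $\mathscr A(u)=\int_0^u\omega_t^2\Sigma_t\,dt$. Given $(b,\sigma)$, let $\mathscr S$ be a centered Gaussian process with independent increments and variance $\int_0^u\omega_t^4\sigma_t^2\Sigma_t\,dt$. Define

$$\Gamma(u,u')=H'\{\mathscr A(u\wedge u')-\mathscr A(u)\mathscr A(1)^{-1}\mathscr A(u')\}H,$$

$$\mathscr N(u)=\Gamma(u,\lambda)d+H'\{\mathscr A(u)\mathscr A(1)^{-1}\mathscr S(1)-\mathscr S(u)\},\qquad\mathscr Q(u)=\mathscr N(u)'\Gamma(u,u)^{-1}\mathscr N(u).$$

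For the other two regimes we define a nondecreasing information clock $\Lambda$ with $\Lambda(0)=0$. In regime (ii),

$$\Lambda(u)=\iota u,\qquad\iota=\omega_\lambda^2\,\theta'H'\Sigma_\lambda H\theta,\qquad u\in\mathbb R .$$

In regime (iii), $u$ ranges over $\mathbb Z$, $du$ denotes counting measure, and

$$\Lambda(u)-\Lambda(u-1)=\{\omega_\lambda\delta_0'H'(a+b_\lambda\tilde\zeta_u)\}^2,$$

where the $\tilde\zeta_u$ are i.i.d. standard normal vectors independent of $(b,\sigma)$. In both regimes, with $\mathbb W$ an independent two-sided Wiener process, let

$$\mathscr V(u)=\omega_\lambda\sigma_\lambda\,\mathbb W(\Lambda(u))-\tfrac12|\Lambda(u)| .$$

### 3.3 Limit Distribution of the GL Estimator

**Theorem 3.1.** *Let Assumptions 2.1, 2.2 and 3.1 hold, and let $\lambda\in(\varepsilon,1-\varepsilon)$. The law of $(s-\tau)/n$ under $p$ converges in distribution to the random probability measure*

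$$\mathbf p(du)\propto\begin{cases}\pi(\lambda+u)\,e^{\varphi(\mathscr Q(\lambda+u))}\,\mathbf 1\{\varepsilon\le\lambda+u\le1-\varepsilon\}\,du&\text{in regime (i)},\\ e^{\gamma\mathscr V(u)}\,du&\text{in regimes (ii) and (iii)}.\end{cases}$$

*If $x\mapsto\int l(x-u)\,\mathbf p(du)$ has almost surely a unique minimizer $\xi_l$, then $(\hat\tau-\tau)/n\Rightarrow\xi_l$ and all moments converge.*

CP also assume uniqueness, which is automatic for strictly convex $l$. Their limit combines a prior and a bounded domain with a two-sided Wiener process. Theorem 3.1 shows how these features separate when the volatility is not inflated. The prior and the span survive only for weak breaks, where estimation of the coefficients also affects the limit. For fixed breaks the limit has an explicit form because the increments of a continuous record are locally Gaussian.

## 4 Inference Methods based on the Quasi-posterior

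From now on the weights are efficient. We retain the dates with high quasi-posterior mass, using a threshold that depends on the date.

**Algorithm 1.** For each $t\in\mathcal T$:

1. Compute $B_t(y)=1/p(t)$.
2. Keeping the regressors and weights fixed, let $y^*=\Pi_ty+(I-\Pi_t)e^*$, with $e^*\sim N(0,I_T)$ independent of the data. Let $F_t$ be the distribution function of $B_t(y^*)$ given the data.
3. Include $t$ in $\mathcal C$ if $F_t(B_t(y))\le1-\alpha$.

The function $F_t$ can be simulated to any accuracy. No preliminary test for the strength of the break is involved.

**Theorem 4.1.** *Under Assumptions 2.1, 2.2 and 3.1, with efficient weights,*

$$\sup_{\beta\in\mathbb R^p,\ \|\delta\|\le\Delta,\ \tau\in\mathcal T}\big|\mathbb P(\tau\in\mathcal C)-(1-\alpha)\big|\to0 .$$

*In the exogenous model, $\mathbb E|\mathbb P(\tau\in\mathcal C\mid\mathscr G)-(1-\alpha)|\to0$ with the same uniformity.*

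## 5 Efficiency

Section 5.1 treats regimes (ii) and (iii). Section 5.2 treats weak breaks.

### 5.1 Detectable Breaks

Let $\gamma=1$ and $B=\int e^{\mathscr V(u)}du$. Let $F$ be the distribution function of $B$ given $\Lambda$, and define

$$\mathcal L=\mathbb E\int_0^{1-\alpha}F^{-1}(x)\,dx,\qquad\mathcal R=\mathbb E\,l(\xi_l).$$

Write $I_M=\{t:|t-T\lambda|\le Mn\}$.

**Theorem 5.1.** *Let the assumptions of Theorem 3.1 hold, including uniqueness of $\xi_l$, with efficient weights and $\gamma=1$. Consider regime (ii) or (iii).*

*(a) $\mathbb E|\mathcal C|/n\to\mathcal L$ and $\mathbb E\,l((\hat\tau-\tau)/n)\to\mathcal R$.*

*(b) In the exogenous model, let $\mathcal C'$ and $\tau'$ be any set and any estimator. They may use $\beta$, $\delta$ and $\mathscr G$. Suppose that for every $M$,*

$$\max_{\tau\in I_M}\mathbb E\{1-\alpha-\mathbb P_\tau(\tau\in\mathcal C'\mid\mathscr G)\}^+\to0. \tag{5.1}$$

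*Then*

$$\liminf_{M\to\infty}\liminf_{T\to\infty}\frac1{|I_M|}\sum_{\tau\in I_M}\frac{\mathbb E_\tau|\mathcal C'|}n\ge\mathcal L,\qquad\liminf_{M\to\infty}\liminf_{T\to\infty}\frac1{|I_M|}\sum_{\tau\in I_M}\mathbb E_\tau\,l\Big(\frac{\tau'-\tau}n\Big)\ge\mathcal R .$$

*If $\Lambda$ is nonrandom, unconditional coverage may replace conditional coverage in (5.1).*

*(c) In regime (ii), $\mathcal L=4e^{-r}K_0(r)\,\mathbb E(1/\iota)$, where $K_0,K_1$ are modified Bessel functions and $r$ solves $re^{-r}K_1(r)=1-\alpha$.*

By Theorem 4.1, $\mathcal C$ satisfies (5.1). Part (a) holds along every sequence, hence uniformly over $I_M$. So $\mathcal C$ and $\hat\tau$ are locally asymptotically minimax, and nothing is lost by not knowing $\beta$, $\delta$ and $\sigma$. In particular, no data-dependent prior can lower the local average risk.

For $\alpha=0.05$ we have $r\approx0.0472$ and $4e^{-r}K_0(r)\approx12.10$. In the same units, the interval of Bai (1997) has length about $22.1$, and the likelihood-ratio set has expected length about $12.4$ (Eo and Morley, 2015). Under squared loss in regime (ii), $\mathcal R=16\zeta(3)\,\mathbb E(\iota^{-2})\approx19.2\,\mathbb E(\iota^{-2})$ (Rubin and Song, 1995). The corresponding constant for least squares is $26$.

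### 5.2 Weak Breaks

The range of Theorem 5.1 cannot be extended, even in the simplest model.

**Proposition 5.1.** *Let $x_k=z_k=1$, $\sigma\equiv1$, $\beta=0$ and $\delta_\pm=\pm d/\sqrt T$ with $d>0$. Put*

$$L^\pm(\mathcal C')=\frac1{T|\mathcal T|}\sum_{\tau\in\mathcal T}\mathbb E_{\tau,\delta_\pm}|\mathcal C'| .$$

*Let $L_T^\pm$ be its minimum over sets with coverage at least $1-\alpha$ at $(\tau,\delta_\pm)$ for all $\tau\in\mathcal T$. If $\mathcal C'$ has coverage at least $1-\alpha-o(1)$ uniformly in $\tau$ and for both signs, then*

$$\liminf_{T\to\infty}\max_\pm\{L^\pm(\mathcal C')-L_T^\pm\}>0 .$$

We therefore average over weak breaks. Let $\nu$ be a probability measure on $(0,1)$. Let $\Psi_s$ be the mixture, over $\vartheta\sim\nu$, of the laws $N\big(0,\frac{\vartheta}{1-\vartheta}\{Z_s'(I-\Pi)Z_s\}^{-1}\big)$. These are the weights of Andrews and Ploberger (1994), mixed as in Liang et al. (2008). Take

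$$\varphi(Q)=\log\int(1-\vartheta)^{q/2}e^{\vartheta Q/2}\,\nu(d\vartheta). \tag{5.2}$$

This log-Laplace transform satisfies Assumption 3.1, with $\gamma$ the upper end of the support of $\nu$.

**Theorem 5.2.** *In the exogenous model, condition on $\mathscr G$ and use $w_k=1/\bar\sigma_k$ and (5.2). Suppose that the matrices $(X,Z_s)$, $s\in\mathcal T$, have full column rank and do not all span the same space. Then $\mathcal C$ has coverage exactly $1-\alpha$ for all $\beta\in\mathbb R^p$, $\delta\in\mathbb R^q$ and $\tau\in\mathcal T$. Among all sets with this property that depend on $y$ only through $(I-\Pi)y$, it minimizes*

$$\sum_{s\in\mathcal T}\pi(s/T)\int\mathbb E_{s,\delta}|\mathcal C'|\,\Psi_s(d\delta).$$

With $\nu$ uniform we have $\gamma=1$, so one choice of $\varphi$ serves for Theorems 4.1, 5.1 and 5.2.

## 6 Concluding Remarks

One quasi-posterior yields an efficient estimator of the break date and a confidence set that is uniformly valid and, for every detectable break, asymptotically as small as an oracle's. The results have limits. The asymptotic theory assumes trimming, a bounded break size, and bounded continuous coefficients. It does not cover lagged dependent variables or long-span serial correlation. For weak breaks we prove optimality only among invariant sets with exact coverage, so sets that overcover at some break sizes may do better on average. We report no simulations.

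## Appendix: Proofs

Unless stated otherwise, $x_k,z_k,y_k,e_k$ denote the weighted variables. Since $|\mathcal C|\le T$ and $|\hat\tau-\tau|\le T$, events of probability $O(T^{-\infty})$ are negligible. We may therefore truncate the weights to a compact subset of $(0,\infty)$. The procedures depend on the weighted $y$ only through $(I-\Pi)y$, so we drop terms in the span of $X$.

We work along a sequence in one of the three regimes, with $\lambda\in[\varepsilon,1-\varepsilon]$. The letters $c,C$ denote positive constants. The letters $\Theta,\Theta_t$ denote nonnegative random variables whose moments of every order are bounded uniformly in $T$ and $t$. All of these may change from line to line. We write $\mathbb E_{k-1}$ for expectation given $\mathscr F_{(k-1)h}$, and $\mathbb P^*$ for probability given the data. Finally,

$$A(s,t)=\sum x_kx_k',\qquad S(s,t)=\sum x_ke_k,\qquad\text{with sums over }s\wedge t<k\le s\vee t .$$

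### A.1 Preliminary Lemmas

**Lemma A.1.** *For every $n\in[1,T]$ and $t\in\{0,\dots,T\}$ there is a $\Theta_t$ such that, for all $s$ and with $u=|s-t|/n$ and $R=\Theta_t\sqrt n(1+u)^{3/4}$,*

$$\|S(s,t)\|\le R,\qquad(cnu-R)I\preceq A(s,t)\preceq(Cnu+R)I .$$

*In particular, after changing $c$ and $\Theta_t$, we have $n(cu-\Theta_t)I\preceq A(s,t)\preceq\Theta_tn(1+u)I$.*

*Proof.* By the Burkholder–Davis–Gundy inequality, $x_k$ and $e_k$ have bounded conditional moments of all orders. The drift part of $x_k$ is $O(\sqrt h)$, and $W,\widetilde W$ are orthogonal. Hence $\mathbb E_{k-1}x_ke_k=O(\sqrt h)$ and

$$\mathbb E_{k-1}x_kx_k'=w_k^2h^{-1}\mathbb E_{k-1}\int_{(k-1)h}^{kh}\Sigma_u\,du+O(\sqrt h),$$

which lies between $cI$ and $CI$ for large $T$.

Let $U_j$ be the largest norm of a partial sum of $x_ke_k$, or of $x_kx_k'-\mathbb E_{k-1}x_kx_k'$, between $t$ and some $s$ with $|s-t|\le2^jn$. By Burkholder's maximal inequality, every $L^i$ norm of $U_j$ is at most $C_i(2^jn)^{1/2}$. The conditional means do not affect this bound, because $N\sqrt h\le\sqrt N$ for $N\le T$. Take $\Theta_t=2n^{-1/2}\sum_{j\ge0}2^{-3j/4}U_j$. The last claim follows from Young's inequality and $\sqrt n\le n$. ∎

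*Proof of Lemma 2.1.* Apply Lemma A.1 with unit weights and $n=m$, and Burkholder's inequality to the martingale differences $e_k^2-\bar\sigma_k^2$. By Markov's inequality and a union bound, with probability $1-O(T^{-\infty})$ every block of length $m$ satisfies

$$A\succeq cmI,\qquad\|S\|\le m^{5/8},\qquad\Big|\sum(e_k^2-\bar\sigma_k^2)\Big|\le m^{3/4}.$$

On a block that does not straddle $\tau$, the residual sum of squares is $\sum e_k^2-S'A^{-1}S=\sum\bar\sigma_k^2+O(m^{3/4})$. At least two of the three blocks are of this kind, and the median lies between their values. The bounds on $\sigma$ give Assumption 2.2(i), and its uniform continuity gives (ii). ∎

Let $\Omega_T$ be the event that $A(0,\min\mathcal T)\succeq cTI$, $A(\max\mathcal T,T)\succeq cTI$ and $A(0,T)\preceq CTI$. For suitable constants, Lemma A.1 with $n=T$ gives $\mathbb P(\Omega_T^c)=O(T^{-\infty})$. All bounds below are stated on $\Omega_T$.

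For $\mathbf X_s=(X,Z_s)$ and $s\in\mathcal T$ we have

$$\|Xv+Z_sv_1\|^2\ge cT(\|v\|^2+\|v+Hv_1\|^2),\quad\text{so that}\quad\mathbf X_s'\mathbf X_s\succeq cTI. \tag{A.1}$$

Put $\Xi(r)=\max_{s\in\mathcal T}\|\Pi_sr\|$. By (A.1), $\Xi(r)\le CT^{-1/2}\max_s\|\sum_{k\le s}x_kr_k\|$. Thus $\Xi(e)\le\Theta$, and Doob's inequality gives $\mathbb E^*\Xi(e^*)^2\le C$.

**Lemma A.2.** *Let $s,t\in\mathcal T$, $d\in\mathbb R^q$, $r\in\mathbb R^T$ and $y=Z_td+r$. Put $g_s=(Z_t-Z_s)d$ and $D_s=\{Q(s)-Q(t)\}/2$. Then*

$$D_s=-\tfrac12\|g_s\|^2-g_s'r+\rho_s,\qquad2\rho_s=\|\Pi_s(g_s+r)\|^2-\|\Pi_tr\|^2, \tag{A.2}$$

$$\|(I-\Pi_s)Z_td\|^2\ge c\|g_s\|^2, \tag{A.3}$$

$$-\tfrac12\|g_s\|^2-|g_s'r|-\Xi(r)^2\le D_s\le-c\|g_s\|^2+|g_s'r|+C\,\Xi(r)^2. \tag{A.4}$$

*Moreover, $\|\Pi_{s'}g_s\|\le CT^{-1/2}\|A(s,t)\|\,\|d\|$ for all $s'\in\mathcal T$.*

*Proof.* We have $2D_s=\|(I-\Pi_t)r\|^2-\|(I-\Pi_s)(g_s+r)\|^2$, which gives (A.2).

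Suppose $s<t$. On the indices $k>s$, an element of the span of $\mathbf X_s$ equals $x_k'v$ for a single vector $v$. Hence the left side of (A.3) is at least

$$\min_v\{v'A(s,t)v+(v-Hd)'A(t,T)(v-Hd)\}.$$

Since $A(t,T)\succeq cA(s,t)$, this is at least $c\,d'H'A(s,t)Hd=c\|g_s\|^2$. For $s>t$, use the indices $k\le s$ and $A(0,t)\succeq cA(s,t)$.

Because $(I-\Pi_s)Z_td=(I-\Pi_s)g_s$, (A.3) says that $\|\Pi_sg_s\|^2\le(1-c)\|g_s\|^2$. Therefore

$$-\Xi(r)^2\le2\rho_s\le(1-c)\|g_s\|^2+2\|g_s\|\Xi(r)+\Xi(r)^2,$$

and Young's inequality gives (A.4). The last claim follows from (A.1). ∎

**Lemma A.3.** *(a) Uniformly on $[0,1]$, $\big(T^{-1}A(0,\lfloor T\cdot\rfloor),\,T^{-1/2}S(0,\lfloor T\cdot\rfloor)\big)\Rightarrow(\mathscr A,\mathscr S)$.*

*(b) In regimes (ii) and (iii), let $g_s=(Z_\tau-Z_s)\delta$ and $s=\tau+\lfloor nu\rfloor$. Then, locally uniformly in $u$,*

$$(\|g_s\|^2,\,-g_s'e)\Rightarrow\big(|\Lambda(u)|,\ \omega_\lambda\sigma_\lambda\mathbb W(\Lambda(u))\big).$$

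*Proof.* Let $\zeta_k$ and $\tilde\zeta_k$ be the increments of $W$ and $\widetilde W$ divided by $\sqrt h$. Put $x_k^\circ=\omega(a+b\tilde\zeta_k)$ and $e_k^\circ=\omega\sigma\zeta_k$, with coefficients evaluated at time $(k-1)h$. By continuity and bounded convergence, $x_k-x_k^\circ$ and $e_k-e_k^\circ$ tend to zero in $L^4$, uniformly in $k\ge\eta T$.

Replacing $\mu_u$ by $\mu_u-\mu_{(k-1)h}$ does not change $\mathbb E_{k-1}x_ke_k$, so this conditional mean is $o(\sqrt h)$ in $L^2$. By Doob's inequality, passing to $(x_k^\circ,e_k^\circ)$ therefore changes the partial sums over $N$ such indices by $o_p(N)$ for $A$ and by $o_p(\sqrt N)$ for $S$. In (a), the indices $k<\eta T$ contribute $O(\sqrt\eta)$ in $L^2$ after normalization, and we let $\eta\downarrow0$.

(a) The convergence of $A$ follows from Riemann sums and the martingale law of large numbers. Next,

$$\sqrt h\sum x_k^\circ e_k^\circ=\sum\omega^2\sigma a\,\sqrt h\zeta_k+\sum\omega^2\sigma b\,\sqrt h\tilde\zeta_k\zeta_k .$$

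The first sum tends in probability to $\int\omega^2\sigma a\,dW$. The i.i.d. vectors $(\zeta_k,\tilde\zeta_k,\tilde\zeta_k\zeta_k)$ have uncorrelated components. By Donsker's theorem, the partial sums of $\sqrt h\tilde\zeta_k\zeta_k$ converge jointly with $(W,\widetilde W)$ to an independent Wiener process $W^\dagger$. These partial sums are functions of $(W,\widetilde W)$, so the convergence also holds jointly with $(b,\sigma)$, with $W^\dagger$ independent of them.

Approximate $\omega^2\sigma b$ by adapted step functions and bound the error by Doob's inequality. This shows that the second sum tends to $\int\omega^2\sigma b\,dW^\dagger$. By Assumption 2.1(iii), the sum of the two integrals has the conditional law of $\mathscr S$.

(b) On $|u|\le M$, freeze the coefficients at time $(\tau-\lceil Mn\rceil-1)h$. The error is negligible as above. The frozen values converge to the values at $\lambda$ and are independent of the later $(\zeta_k,\tilde\zeta_k)$. This proves the claim in regime (iii). In regime (ii), apply the law of large numbers and Donsker's theorem given the frozen values. ∎

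In regimes (ii) and (iii), pass to a subsequence along which the endpoints of $(\mathcal T-\tau)/n$ converge in $[-\infty,\infty]$. They define an interval $J\ni0$ that is unbounded on at least one side. If $\lambda$ is interior, $J$ is the whole line.

**Lemma A.4.** *In regimes (ii) and (iii),*

$$p(s)\le n^{-1}\exp(\Theta-c|s-\tau|/n)\quad\text{for all }s\in\mathcal T, \tag{A.5}$$

*and $\log\{p(\tau+\lfloor nu\rfloor)/p(\tau)\}\Rightarrow\gamma\mathscr V(u)$ locally uniformly on $J$.*

*Proof.* Apply Lemma A.2 with $t=\tau$, $d=\delta$ and $r=e$, and put $u=|s-\tau|/n$. Since $c\le n\|\delta\|^2\le C$, Lemma A.1 gives

$$cu-\Theta\le\|g_s\|^2\le\Theta(1+u),\qquad|g_s'e|\le\Theta(1+u)^{3/4}.$$

By (A.4), $-\Theta(1+u)\le D_s\le\Theta-cu$. Now

$$\varphi(Q(s))-\varphi(Q(\tau))=\gamma_sD_s\quad\text{with }\gamma_s\in[2\varphi'(0),\gamma],$$

so $\log\{p(s)/p(\tau)\}$ obeys bounds of the same form. At least $cn$ dates of $\mathcal T$ have $u\le1$. Hence $1/p(\tau)\ge ne^{-\Theta}$, and (A.5) follows.

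On $|s-\tau|\le Mn$ we have $\|\Pi_sg_s\|=O_p(\sqrt{n/T})=o_p(1)$. Also, $\mathbf X_s'\mathbf X_s/T$ and $\mathbf X_s'e/\sqrt T$ differ by $o_p(1)$ from their values at $\tau$. Thus $\rho_s=o_p(1)$ uniformly, and Lemma A.3(b) gives $D_s\Rightarrow\mathscr V$. Finally, (A.1) gives $Q(\tau)^{1/2}\ge c\sqrt T\|\delta\|-\Xi(e)\to\infty$. Hence $\gamma_s\to\gamma$ locally uniformly, while the ratio of prior weights tends to one. ∎

### A.2 Proof of Theorem 3.1

*Regime (i).* Put $N_s=Z_s'(I-\Pi)y$ and $\Gamma_T(s,t)=Z_s'(I-\Pi)Z_t$. Direct calculation gives

$$\Gamma_T(s,t)=H'\{A(0,s\wedge t)-A(0,s)A(0,T)^{-1}A(0,t)\}H,$$

$$N_s=\Gamma_T(s,\tau)\delta+H'\{A(0,s)A(0,T)^{-1}S(0,T)-S(0,s)\},$$

and $Q(s)=N_s'\Gamma_T(s,s)^{-1}N_s$. By Lemma A.3(a) and (A.1), $(\Gamma_T/T,N/\sqrt T,Q)\Rightarrow(\Gamma,\mathscr N,\mathscr Q)$ uniformly on the trimmed range. The convergence of $p$ follows.

*Regimes (ii) and (iii).* Lemma A.4 gives local convergence and an exponential bound on the tails. The convergence of $p$ follows again.

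In all regimes, integrals of continuous functions of polynomial growth converge jointly. So the convex risk functions converge in their finite-dimensional distributions, and hence locally uniformly. When the limit has a unique minimizer, the minimizers converge.

It remains to bound the moments of $\hat x=(\hat\tau-\tau)/n$. In regime (i), $\hat x$ is bounded. Otherwise, (A.5) shows that the mass of $\{|u|>x\}$ is at most $\min(1,e^{\Theta-cx})$, where $u=(s-\tau)/n$. Hence each moment of $u$ under $p$ is at most $\Theta$. Let $\bar u$ be the mean of $u$ under $p$. By Jensen's inequality and the definition of $\hat x$,

$$l(\hat x-\bar u)\le\sum_sl(\hat x-u)p(s)\le\sum_sl(-u)p(s)\le\Theta .$$

Since $l(x)\ge c|x|-C$, we obtain $|\hat x|\le\Theta$. ∎

### A.3 The Conditional Critical Values

Let $\hat\delta_t$ be the coefficient on $Z_t$ in the regression of $y$ on $\mathbf X_t$. By (A.1),

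$$\|\hat\delta_t-\delta\|\le C\{T^{-1}\|A(t,\tau)\|\,\|\delta\|+T^{-1/2}\Xi(e)\}. \tag{A.6}$$

In regimes (ii) and (iii), let $B=\int_Je^{\gamma\mathscr V(u)}du$, and let $F$ be its distribution function given $\Lambda$. Define the shift

$$\mathsf S_u(\Lambda,\mathscr V)=\big(\Lambda(u+\cdot)-\Lambda(u),\ \mathscr V(u+\cdot)-\mathscr V(u)\big).$$

**Lemma A.5.** *Let the weights be efficient, and put $\hat g_s=(Z_t-Z_s)\hat\delta_t$.*

*(a) If $t\in\mathcal C$, then $B_t(y)\le C\sum_{s\in\mathcal T}\exp(-c\|\hat g_s\|^2)$.*

*(b) In regimes (ii) and (iii), $F$ is almost surely continuous. For $t=\tau+\lfloor nu\rfloor$, we have $F_t(B_t(y))\Rightarrow F(B)\circ\mathsf S_u$. This holds for $u=0$, and for every $u$ if $\lambda$ is interior.*

*Proof.* Apply Lemma A.2 to $y^*$, with $d=\hat\delta_t$ and $r=(I-\Pi_t)e^*$, and write $D_s^*$ for the resulting $D_s$. We have $\Xi(r)\le2\Xi(e^*)$ and

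$$|\hat g_s'r-\hat g_s'e^*|\le\|\Pi_t\hat g_s\|\,\Xi(e^*)\le\|\hat g_s\|\,\Xi(e^*). \tag{A.7}$$

Hence $D_s^*\le-c\|\hat g_s\|^2+|\hat g_s'e^*|+C\,\Xi(e^*)^2$.

Under $\mathbb P^*$, the process $s\mapsto\hat g_s'e^*$ is a two-sided Wiener process evaluated at the times $\operatorname{sign}(s-t)\|\hat g_s\|^2$. Since $\sup_x\{|\mathbb W(x)|-c|x|/2\}$ is finite, for each $\eta>0$ there is a constant $C_\eta$ such that

$$\mathbb P^*\big(D_s^*\le C_\eta-c\|\hat g_s\|^2\text{ for all }s\big)\ge1-\eta . \tag{A.8}$$

On this event, $B_t(y^*)$ obeys the bound in (a). Taking $\eta=\alpha/2$ shows that $F_t$ exceeds $1-\alpha$ at that bound, which proves (a).

For the continuity of $F$, suppose that $J$ is unbounded to the right; the other case is symmetric. For $x\ge0$, write $\mathbb W(x)$ as $\mathbb W(1)\min(x,1)$ plus an independent process. Since $\Lambda$ is unbounded, $B$ is strictly increasing in $\mathbb W(1)$, so it has no atoms.

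By (A.6), $\hat\delta_t=\delta+o_p(\|\delta\|)$. Thus the clock $\operatorname{sign}(s-t)\|\hat g_s\|^2$ converges, jointly with the limit in Lemma A.4, to $\Lambda(u+\cdot)-\Lambda(u)$. Lemma A.1 gives

$$\|\hat g_s\|^2\ge c|s-t|/n-\Theta_t\qquad\text{whenever }\|\hat\delta_t\|\ge\|\delta\|/2. \tag{A.9}$$

Pass to a subsequence and use Skorokhod's representation, so that these data-dependent quantities, including $\Theta_t$, converge almost surely.

On $|s-t|\le Mn$, the middle term of (A.7) tends to zero in $\mathbb P^*$-probability. So does $\rho_s$, as in Lemma A.4, because the sums of $x_kr_k$ between $s$ and $t$ are $O_{\mathbb P^*}(\sqrt n)$. Moreover, $y^*$ and $y$ give the same value of $Q(t)$, which diverges. The tails of the sum defining $B_t(y^*)$ are controlled by (A.8) and (A.9). Hence the $\mathbb P^*$-law of $B_t(y^*)/n$ converges to $F\circ\mathsf S_u$. The distribution functions converge uniformly because $F$ is continuous. Finally, $B_t(y)/n\to B\circ\mathsf S_u$ by Lemma A.4. ∎

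### A.4 Proof of Theorem 4.1

By the subsequence principle, it suffices to show that $F_\tau(B_\tau(y))$ is asymptotically uniform in each regime. In regimes (ii) and (iii), this is Lemma A.5(b) with $u=0$.

In regime (i) the weights are efficient, so given $(b,\sigma)$ the process $\mathscr N$ is Gaussian with mean $\Gamma(\cdot,\lambda)d$ and covariance $\Gamma$. Hence

$$\mathscr N^\perp=\mathscr N-\Gamma(\cdot,\lambda)\Gamma(\lambda,\lambda)^{-1}\mathscr N(\lambda)$$

is conditionally centered and independent of $\mathscr N(\lambda)$. The simulated counterpart of $N_s$ is

$$\Gamma_T(s,\tau)\Gamma_T(\tau,\tau)^{-1}N_\tau+\{N_s^\circ-\Gamma_T(s,\tau)\Gamma_T(\tau,\tau)^{-1}N_\tau^\circ\},\qquad N_s^\circ=Z_s'(I-\Pi)e^* .$$

Use Skorokhod's representation in Lemma A.3(a). Under $\mathbb P^*$, the process $T^{-1/2}\sum_{k\le T\cdot}x_ke_k^*$ has independent Gaussian increments, and its variance converges uniformly to $\mathscr A$. So $N^\circ/\sqrt T$ converges weakly to a centered Gaussian process with covariance $\Gamma$. The law of $B_\tau(y^*)/T$ therefore converges to the law of

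$$B=\int_\varepsilon^{1-\varepsilon}\frac{\pi(u)}{\pi(\lambda)}\,e^{\varphi(\mathscr Q(u))-\varphi(\mathscr Q(\lambda))}du$$

given $(b,\sigma,\mathscr N(\lambda))$. At the same time, $B_\tau(y)/T\to B$.

It remains to check that this conditional law has no atoms. By (A.3), $\mathscr N^\perp(u)$ is nondegenerate for $u\ne\lambda$. Write $\mathscr N^\perp=\zeta f(\cdot)$ plus an independent process, where $\zeta$ is standard normal and $f$ is continuous and not identically zero. Since $e^\varphi$ is convex and strictly increasing, $B$ is strictly convex in $\zeta$. It therefore takes each value at most twice, and there are no atoms. This proves the first claim.

For the second claim, replace $W$ by an independent copy and construct the corresponding set $\widetilde{\mathcal C}$. In the exogenous model, $\mathcal C$ and $\widetilde{\mathcal C}$ are i.i.d. given $\mathscr G$. The proof of Lemma A.3 applies jointly to both copies. The design limits coincide, and the noise limits are conditionally independent because their increments are uncorrelated. The two limiting uniform variables are thus independent, and

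$$\mathbb E\{\mathbb P(\tau\in\mathcal C\mid\mathscr G)^2\}=\mathbb P(\tau\in\mathcal C\cap\widetilde{\mathcal C})\to(1-\alpha)^2 .$$

Together with the first claim, this shows that the conditional coverage converges in $L^2$. ∎

### A.5 Proof of Theorem 5.1

Here $\omega\sigma=1$ and $\gamma=1$. Given $\Lambda$, tilting by $e^{\mathscr V(u)}$ reverses the drift of $\mathscr V$ between $0$ and $u$. Since $\Lambda$ has stationary increments, every nonnegative functional $f$ satisfies

$$\mathbb E[e^{\mathscr V(u)}\,f\circ\mathsf S_u]=\mathbb Ef,\qquad\mathbb E[f\circ\mathsf S_u]=\mathbb E[e^{\mathscr V(-u)}f]. \tag{A.10}$$

The second identity is the first applied to $e^{\mathscr V(-u)}f$.

**Part (a).** The claim for $\hat\tau$ follows from Theorem 3.1. For $\mathcal C$, we first bound the probability of including a distant date. Let $t\in\mathcal C$ and $u=|t-\tau|/n$.

If $\|\hat\delta_t-\delta\|\le\|\delta\|/2$, then Lemma A.5(a) and (A.9) give $B_t(y)\le ne^{\Theta_t}$. Otherwise, (A.6) and Lemma A.1 give

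$$1\le\Theta(1+u)n/T+\Theta\sqrt{n/T},$$

so that $T/n\le\Theta(1+u)$. Lemma A.5(a) then gives $B_t(y)\le CT\le\Theta n(1+u)$.

On the other hand, $B_t(y)\ge ne^{cu-\Theta}$ by (A.5). In both cases, therefore, $cu-\log(1+u)\le\Theta_t$. Markov's inequality yields

$$\mathbb P(\{t\in\mathcal C\}\cap\Omega_T)\le C(1+u)^{-2}.$$

By (A.10), $F(B)\circ\mathsf S_u$ has no atom at $1-\alpha$. Dominated convergence, Lemma A.5(b) and (A.10) now give

$$\frac{\mathbb E|\mathcal C|}n\to\int\mathbb E\big[e^{\mathscr V(-u)}\mathbf 1\{F(B)\le1-\alpha\}\big]du=\mathbb E\big[B\,\mathbf 1\{F(B)\le1-\alpha\}\big]=\mathcal L .$$

**Part (b).** Let $L_s$ be the likelihood of the date $s$ given $\mathscr G$, with $\beta$ and $\delta$ known. Under $\mathbb P_t$ and given $\mathscr G$, the process $s\mapsto\log(L_s/L_t)$ has the form $\mathbb W(x)-|x|/2$. Its clock is $x=\pm\sum(z_k'\delta)^2/\bar\sigma_k^2$, where the sum runs between $s$ and $t$ and $z_k$ is unweighted. Since $w_k\bar\sigma_k\to1$ uniformly on $k\ge\eta T$, Lemma A.3(b) shows that this clock converges to $\Lambda$, along any sequence $t\in I_M$.

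Fix $M'<M$. For $t\in I_{M-M'}$, put $B_t^\circ=n^{-1}\sum_{|s-t|\le M'n}L_s/L_t$. Then

$$\frac1n\sum_{\tau\in I_M}\mathbb E_\tau|\mathcal C'|\ge\frac1n\sum_{t\in I_{M-M'}}\sum_{\tau\in I_M}\mathbb P_\tau(t\in\mathcal C')\ge\sum_{t\in I_{M-M'}}\mathbb E_t\big[\mathbf 1\{t\in\mathcal C'\}B_t^\circ\big].$$

Let $F_t^\circ$ be the distribution function of $B_t^\circ$ given $\mathscr G$, and let $c_t=\mathbb P_t(t\in\mathcal C'\mid\mathscr G)$. By the Neyman–Pearson lemma,

$$\mathbb E_t\big[\mathbf 1\{t\in\mathcal C'\}B_t^\circ\mid\mathscr G\big]\ge\int_0^{c_t\wedge(1-\alpha)}(F_t^\circ)^{-1}(x)\,dx .$$

The upper limit tends to $1-\alpha$ by (5.1). Also, $F_t^\circ$ converges in distribution to $F_{M'}$, the law of $\int_{|u|\le M'}e^{\mathscr V(u)}du$ given $\Lambda$. By Fatou's lemma, each summand has lower limit at least $\mathbb E\int_0^{1-\alpha}F_{M'}^{-1}$. This holds along every sequence of dates, hence uniformly.

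Divide by $|I_M|$ and let $M\to\infty$. Then let $M'\to\infty$ and use monotone convergence. This gives the first bound. If $\Lambda$ is nonrandom, the same argument applies without conditioning on $\mathscr G$.

For the second bound, the average risk of $\tau'$ is at least the Bayes risk under the uniform prior on $I_M$, namely

$$\frac1{|I_M|}\sum_{\tau\in I_M}\mathbb E_\tau\left[\frac{\min_x\sum_{s\in I_M}l\big(x-(s-\tau)/n\big)L_s}{\sum_{s\in I_M}L_s}\right].$$

Keep only $\tau\in I_{M-M'}$. Restrict the numerator to $|s-\tau|\le M'n$, and extend the denominator to $|s-\tau|\le2Mn$. By Fatou's lemma, each term has lower limit at least

$$\mathbb E\Big[B^{-1}\min_x\int_{|u|\le M'}l(x-u)e^{\mathscr V(u)}du\Big].$$

Let $M\to\infty$ and then $M'\to\infty$. The functions being minimized are continuous, coercive and increasing in $M'$, so the bound tends to

$$\mathbb E\int l(\xi_l-u)\,e^{\mathscr V(u)}B^{-1}du .$$

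Finally, $l(\xi_l-u)/B=\{l(\xi_l)e^{\mathscr V(-u)}/B\}\circ\mathsf S_u$. By (A.10), the last display equals $\int\mathbb E[l(\xi_l)e^{\mathscr V(-u)}/B]\,du=\mathcal R$.

**Part (c).** Dufresne (1990) showed that $\int_0^\infty e^{\mathbb W(u)-u/2}du$ has the law of $2/E$, with $E$ standard exponential. So, given $\iota$, the variable $\iota B$ has the law of $2/E_1+2/E_2$ with independent standard exponentials. Integrating over $E_1$, and writing $r=4/x$,

$$\mathbb P(\iota B\le x\mid\iota)=e^{-r}\int_0^\infty e^{-v-r^2/(4v)}dv=re^{-r}K_1(r).$$

The derivative of the right side in $r$ is $-re^{-r}\{K_0(r)+K_1(r)\}$. Hence

$$\mathbb E[\iota B\,\mathbf 1\{\iota B\le4/r\}\mid\iota]=4\int_r^\infty e^{-v}\{K_0(v)+K_1(v)\}\,dv=4e^{-r}K_0(r).\qquad∎$$

### A.6 Proof of Proposition 5.1

Let $L_s^\pm$ be the likelihood ratio of $(s,\delta_\pm)$ relative to $\delta=0$, and put $B_t^\pm=T^{-1}\sum_{s\in\mathcal T}L_s^\pm/L_t^\pm$. With $Y(u)=T^{-1/2}\sum_{k\le Tu}y_k$,

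$$\log(L_s^\pm/L_t^\pm)=\pm d\{Y(t/T)-Y(s/T)\}+d^2(s-t)/(2T).$$

Let $\kappa_t^\pm$ be the $(1-\alpha)$-quantile of $B_t^\pm$ under $(t,\delta_\pm)$. Since $\log B_t^\pm$ is bounded in probability uniformly in $t$, these quantiles lie in a fixed interval $[c_1,c_2]\subset(0,\infty)$.

We have $L^\pm(\mathcal C')=|\mathcal T|^{-1}\sum_t\mathbb E_{t,\delta_\pm}[\mathbf 1\{t\in\mathcal C'\}B_t^\pm]$. The oracle therefore retains $t$ when $B_t^\pm\le\kappa_t^\pm$. The coverage condition gives

$$L^\pm(\mathcal C')-L_T^\pm\ge\frac1{|\mathcal T|}\sum_t\mathbb E_{t,\delta_\pm}\Big[\big|\mathbf 1\{t\in\mathcal C'\}-\mathbf 1\{B_t^\pm\le\kappa_t^\pm\}\big|\,\big|B_t^\pm-\kappa_t^\pm\big|\Big]-o(1).$$

On the event $G_t=\{B_t^+<c_1/2,\ B_t^->2c_2\}$ the two oracles disagree, so $\mathcal C'$ differs from one of them. The sum of the two excesses is thus at least

$$\frac{c_1}{2|\mathcal T|}\sum_t\mathbb E_{\delta=0}\big[\min(L_t^+,L_t^-)\mathbf 1_{G_t}\big]-o(1).$$

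If $t/T\to\lambda$, the lower limit of the summand is at least the Wiener integral of a positive functional over an open set of paths. That set contains $u\mapsto M(|u-\lambda|-\lambda)$ for large $M$. The integral is therefore positive, because Wiener measure has full support. Fatou's lemma completes the proof. ∎

### A.7 Proof of Theorem 5.2

Given $\mathscr G$, we have $y\sim N(X\beta+Z_\tau\delta,I)$. Under $\tau=t$, $F_t$ is therefore the exact law of $B_t(y)$ given $\Pi_ty$. By the rank condition, there are a date $s$ and a vector $v$ with $\Pi_tv=0$ and $\Pi_sv\ne0$. The statistic $B_t$ is strictly convex along $v$, so $F_t$ is continuous. Hence the coverage is exactly $1-\alpha$.

The likelihood ratio of $(I-\Pi)y$ under $(s,\delta)$, relative to $\delta=0$, is $\exp\{\delta'N_s-\delta'\Gamma_T(s,s)\delta/2\}$. Its integral against $\Psi_s$ equals $e^{\varphi(Q(s))}$ by (5.2). The criterion in the theorem thus equals

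$$\sum_{t\in\mathcal T}\pi(t/T)\,\mathbb E_{\delta=0}\big[e^{\varphi(Q(t))}\,\mathbf 1\{t\in\mathcal C'\}\,B_t(y)\big].$$

Under $\tau=t$, the statistic $N_t$ is complete and sufficient for $\delta$ in the model for $(I-\Pi)y$. Exact coverage for all $\delta$ therefore forces $\mathbb P(t\in\mathcal C'\mid N_t)=1-\alpha$ almost surely. Since $Q(t)$ is a function of $N_t$, the Neyman–Pearson lemma can be applied given $N_t$. It shows that each summand is minimized by retaining $t$ exactly when $F_t(B_t(y))\le1-\alpha$. This is Algorithm 1. ∎
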